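\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def \D {\hbox{d}}
\def \C {\mathbb{C}}
\def \Q {\mathbb{Q}}
\def \Z {\mathbb{Z}}
\def \N {\mathbb{N}}
\def \calP {\mathcal{P}}
\def \calS {\mathcal{S}}
\def \calW {\mathcal{W}}
\def \res {\mathop{\rm res}\nolimits}

\begin{document}

\title{Elliptic solutions of polynomial ODEs:\\
a residue criterion and an undecidability theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far Laurent series can go in the search for all elliptic
solutions of an autonomous ordinary differential equation of polynomial class.
Given finitely many Laurent solutions, an explicit list of residue conditions
is necessary and sufficient: one linear system, of polynomial size,
displays every elliptic or degenerate elliptic solution made of these series.
When the series contain free coefficients,
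the existence of an elliptic solution is undecidable,
and so is that of a nonconstant meromorphic solution.
This already happens with only simple poles, one top degree term
and fixed Fuchs indices.
\end{abstract}

\section{Motivation. Definition of the polynomial class}
\indent

Verifying an elliptic solution of an autonomous algebraic
ordinary differential equation (ODE) takes one substitution.
The hard part is to make sure that none has been overlooked.

Denote by $\calW$ the class made of the elliptic functions and their degeneracies
(rational in one exponential $e^{kx}$, or rational in $x$).
The survey of Conte and Musette \cite{CM} presents two methods for obtaining
all the solutions in $\calW$.
One builds a first order subequation of Briot and Bouquet \cite{MC2003,CM2009},
the other a decomposition of Hermite \cite{DK}.
Both start from a finite set of formal Laurent solutions,
assumed to be the expansions of the unknown function at its poles,
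and both are run anew for each such set.

If the ODE has one top degree term and only a finite number $M$
of Laurent solutions with a pole,
Eremenko \cite{Eremenko} proved that every meromorphic solution is in $\calW$,
with at most $M$ poles per period.
This leaves $2^M-1$ sets to try,
and it is the range in which the recent review \cite{CMNW}
guarantees a finite search.
When a series contains a free coefficient,
the candidate sets are infinite in number and unbounded in size.
To our knowledge, this has only been overcome for special equations,
see \cite{ELN,Demina2022}.

\textbf{Motivation}: to select the right sets without trying them one by one,
and to find out whether their size can be bounded.

\textbf{Definition}. \textbf{Polynomial class} $\calP_p$.
Give $u^{(j)}$ the weight $p+j$, with $p$ a positive integer.
The ODE with constant coefficients
\begin{equation}
E(u)\equiv u^{(N)}-P(u,u',\dots,u^{(N-1)})=0
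\label{eqE}
\end{equation}
is in $\calP_p$ if $p$ divides $N$,
all the monomials of the polynomial $P$ have weight at most $N+p$,
and the monomial $u^{1+N/p}$ is present.

This monomial is then the only top degree term.
The class contains, for instance, the traveling wave equation of
Kuramoto and Sivashinsky ($p=3$) and the stationary KdV hierarchy ($p=2$).
Below, a \textit{Laurent solution} is a formal solution in $\chi=x-x_0$
with a pole at $\chi=0$, and \textit{meromorphic} means meromorphic on $\C$.

\textbf{Definition}.
Let $u_1,\dots,u_M$ be distinct Laurent solutions.
A set $J\subset\{1,\dots,M\}$ is \textbf{complete} if the $u_j$, $j\in J$,
are exactly the expansions at the poles of one nonconstant solution in $\calW$.

Two solutions which share an expansion differ by a translation,
so distinct complete sets are disjoint.

\medskip
\textbf{Theorem 1}.
\textit{Let (\ref{eqE}) be in $\calP_p$,
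let $u_1,\dots,u_M$ be distinct Laurent solutions,
and let the integer $\rho\ge0$ be an upper bound of their rational Fuchs indices.
Put $m=pM$ and $K=12Nm^3+\rho m^2$.
The solutions $c\in\C^M$ of the linear system
\begin{equation}
\sum_{j=1}^M c_j\,\res_{\chi=0}\left(u_j^{a}\,(u_j')^{b+1}\right)=0,
\qquad 0\le a<K,\quad 0\le b<2m,
\label{eqRes}
\end{equation}
are exactly the linear combinations of the indicator vectors of the complete sets.}
\medskip

One Gaussian elimination thus replaces the $2^M-1$ trials.
Sums of residues were introduced in this subject by Hone \cite{Hone}
and have since served as necessary conditions \cite{ConteNg};
the new point is that a finite list of them is sufficient.
The closest earlier result is that of Demina \cite{Demina2021},
who gives necessary and sufficient conditions on Puiseux series
for an invariant curve of a planar system.
Recognizing an algebraic factor by its power sums is an idea from
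polynomial factorization \cite{vanHoeij,SVW}.

The second question has a negative answer, in the strongest form.

\medskip
\textbf{Theorem 2}.
\textit{Let $\calS\subset\N$ be any recursively enumerable set.
There exists an ODE $E_t=0$ in $\calP_1$, with coefficients in $\Q[t]$
and with terms of top weight independent of $t$,
such that for every $t\in\C$ the following are equivalent:
\begin{enumerate}
\item[(a)] $t\in\calS$;
\item[(b)] $E_t=0$ has a nondegenerate elliptic solution;
\item[(c)] $E_t=0$ has a nonconstant meromorphic solution.
\end{enumerate}
Moreover, all its nonconstant meromorphic solutions are nondegenerate elliptic.}
\medskip

There is, for instance, an ODE which has an elliptic solution
exactly when its parameter is a prime number.
Choosing $\calS$ nonrecursive shows that the restriction to finitely many series
cannot be lifted from the methods of \cite{CM}, nor from any other method.
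The situation is summarized in Table \ref{TableScope}.

\begin{table}[h]
\caption{The search for the solutions in $\calW$ of an ODE of polynomial class.}
\vspace{0.2truecm}
\begin{tabular}{| l | l | l |}
\hline
Laurent solutions & number of poles & answer
\\ \hline
finitely many & any & one linear system (Theorem 1)
\\ \hline
free coefficients & prescribed & one polynomial system (Theorem 1)
\\ \hline
free coefficients & any & no algorithm (Theorem 2)
\\ \hline
\end{tabular}
\label{TableScope}
\end{table}

Undecidable problems about general algebraic differential equations
are classical \cite{Adler,DL}.
The usual way to produce an integer is to make it the order of a zero or of a pole,
as in $xy'=ny$.
This is not available here:
all poles of $E_t=0$ are simple,
and their residues and Fuchs indices lie in a fixed finite set.
The integers will instead govern the \textit{number} of poles.

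Warning: we claim no optimality for $K$,
and we do not evaluate the order of $E_t$,
which depends on $\calS$ and is large.

\section{By-products of the definition of the polynomial class}
\label{sectionBy}
\indent

\begin{enumerate}
\item
\textbf{Poles}.
Let $u$ have a pole of order $q$.
A monomial of degree $d$ in $E$ then has a pole of order at most $N+p+d(q-p)$.
If $q<p$ the term $u^{(N)}$ cannot be balanced,
and if $q>p$ the top degree term cannot.
Hence $q=p$, and the leading coefficient is one of the finitely many roots of
a polynomial determined by the terms of weight $N+p$.

If a Puiseux solution differs from a Laurent solution by
$\varepsilon\chi^{j-p}+\dots$, with $\varepsilon\ne0$ and $j>0$,
then $j$ is a Fuchs index, i.e.~a root of the indicial polynomial.
This polynomial has degree $N$ and only depends on the leading coefficient
and on the terms of weight $N+p$.
If $\rho$ bounds the rational Fuchs indices,
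a Laurent solution is thus determined by its first $\rho+1$ coefficients,
which obey finitely many polynomial conditions.

\item
\textbf{No bounded branching}.
A Puiseux solution with nonnegative exponents is a Taylor series.
Indeed, let $\alpha$ be its smallest noninteger exponent.
Each monomial of $P$ contains at most $N-1$ differentiations in total,
so its noninteger exponents are at least $\alpha-N+1$.
Nothing cancels the term $\chi^{\alpha-N}$ of $u^{(N)}$.

\item
\textbf{Behaviour at infinity}.
A solution rational in $x$ is finite at $x=\infty$,
and a solution rational in $\zeta=e^{kx}$ is finite at $\zeta=0$ and $\zeta=\infty$.
Indeed, differentiation with respect to $x$ does not increase
the order of a pole at these points,
so the top degree term could not be balanced.
\end{enumerate}

\section{The residue test}
\indent

This section proves Theorem 1.

\subsection{The conditions are necessary}

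Let $u\in\calW$ be the solution attached to a complete set $J$.
Compactify the quotient of $\C$ by the group of all periods of $u$.
By item 3 of Section \ref{sectionBy},
the form $u^a(u')^b\,\D u$ is regular at the added points.
Two poles of $u$ have the same expansion iff they differ by a period,
so the poles of $u$ on the quotient are in bijection with $J$.
By the residue theorem, the indicator vector of $J$ obeys (\ref{eqRes}).

\subsection{The conditions are sufficient}

\textbf{Branches}.
Take $u$ as the independent variable.
We work in the field of Puiseux series in $1/u$,
where $\deg$ denotes the largest exponent of $u$.
Inverting $u=u_j(\chi)$ gives $p$ conjugate series $\chi(u)$,
hence $p$ series $w=u_j'(\chi(u))$, of degree $1+1/p\le2$.
This defines $m$ branches $w_1,\dots,w_m$.
They are distinct, since $\chi(u)=\int\D u/w$ is recovered from $w$.

Let $E[w]$ be the result of replacing $u^{(k)}$ by $(w\,\D/\D u)^k u$ in $E$,
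so that $E[w_i]=0$. Each branch is isolated:
\begin{equation}
E[w]=0 \ \hbox{ and }\ \deg(w-w_i)<-\rho \quad\Longrightarrow\quad w=w_i .
\label{eqIsolated}
\end{equation}
Indeed, integrating $\D\chi=\D u/w$ and inverting
yields a Puiseux solution $u_j(\chi)(1+O(\chi^r))$ with $r>\rho$,
which equals $u_j$ by item 1.
In particular $\deg(w_i-w_k)\ge-\rho$ for $i\ne k$.

\medskip
\textbf{Power sums}.
Let $c\ne0$ obey (\ref{eqRes}).
Give each branch the coefficient of the series it comes from,
and number the branches so that the nonzero coefficients are
$\gamma_1,\dots,\gamma_\mu$, with $\mu\le m$. Put
\[
S_b=\sum_{i=1}^\mu\gamma_i w_i^b\in\C((1/u)),\qquad \deg S_b\le2b .
\]
By the change of variable $\chi\to u$,
the left-hand side of (\ref{eqRes}) is minus the coefficient of $u^{-a-1}$ in $S_b$.
Hence, for $b<2m$, the series $S_b$ differs from its polynomial part
by a series of degree less than $-K$.
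Consider the classical determinant
\begin{equation}
\begin{vmatrix}
S_0&S_1&\cdots&S_\mu\\
\vdots&\vdots&&\vdots\\
S_{\mu-1}&S_\mu&\cdots&S_{2\mu-1}\\
1&w&\cdots&w^\mu
\end{vmatrix}
=\Delta_0\prod_{i=1}^\mu(w-w_i),\qquad
\Delta_0=\prod_i\gamma_i\prod_{i<k}(w_i-w_k)^2,
\label{eqHankel}
\end{equation}
and let $F(u,w)\in\C[u,w]$ be the same determinant
with each $S_b$ replaced by its polynomial part.
Give $w$ the degree two.
In each term of the determinant, the indices of the $S_b$ and the exponent of $w$
add up to $\mu^2$.
Therefore $F$ has degree at most $2m^2$,
and it differs from (\ref{eqHankel}) by terms of degree at most $2m^2-K$.

Since $\deg\Delta_0\ge-\rho m^2>2m^2-K$,
the coefficient $\Delta(u)$ of $w^\mu$ in $F$ is a nonzero polynomial.
Write $F=\Delta\prod_{k=1}^{\mu}(w-\tilde w_k)$.
Evaluating at $w=w_i$ gives
\[
\sum_{k=1}^\mu\deg(w_i-\tilde w_k)\le 2m^2-K<-\rho m .
\]
So some root, call it $\tilde w_i$, obeys $\deg(w_i-\tilde w_i)<-\rho$.
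As $\deg(w_i-w_k)\ge-\rho$, these $\mu$ roots are distinct,
and $\deg(w_i-\tilde w_k)\ge-\rho$ for $k\ne i$.
The same inequality now gives
\[
\deg(w_i-\tilde w_i)\le\eta,\qquad \eta=2m^2+\rho m-K .
\]

\textbf{The approximate roots are exact}.
The expression $E[w]$ is a sum of products of $u$ and of derivatives
$\D^jw/\D u^j$.
Counting the latter with degree $1+1/p-j$,
each product has degree at most $1+N/p$.
Subtracting $E[w_i]=0$, we get $\deg E[\tilde w_i]\le N+\eta$.

Along a root of $F$ one has $\D w/\D u=-F_u/F_w$.
By induction, $(w\,\D/\D u)^ku=R_k(u,w)/F_w^{2k}$,
with $R_k$ a polynomial of degree at most $2mk$ in $w$.
Each monomial of $E$ contains at most $N$ differentiations, hence
\[
F_w(u,\tilde w_i)^{2N}E[\tilde w_i]=R(u,\tilde w_i),
\]
where the polynomial $R$ does not depend on $i$
and has degree at most $2mN$ in $w$.
Since $\Delta\tilde w_i$ is integral over $\C[u]$,
so is $\Theta_i=\Delta^{2mN}R(u,\tilde w_i)$.
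The elementary symmetric functions of $\Theta_1,\dots,\Theta_\mu$
are therefore polynomials in $u$. But
\[
\deg\Theta_i\le4Nm^3+4Nm^2+N+\eta\le 11Nm^3+\rho m^2-K<0 ,
\]
so these polynomials vanish, and all $\Theta_i$ are zero.
The roots of $F$ being simple, $E[\tilde w_i]=0$,
and $\tilde w_i=w_i$ by (\ref{eqIsolated}).

\medskip
\textbf{Genus}.
Let $\mathcal{C}$ be the compact Riemann surface of an irreducible factor of $F$
which depends on $w$.
Its points above $u=\infty$ correspond to series $u_j$, $j\in J$,
with $J$ a nonempty subset of the support of $c$.
At these points the form $\D x=\D u/w$ is regular and nonzero.

This form has no zero elsewhere either.
At a zero one would have $x-x_0=\xi^e$, with $\xi$ a local parameter and $e\ge2$.
By item 2, both $u$ and $w$ would be power series in $\xi^e$,
which is impossible since they generate the function field of $\mathcal{C}$.

A form without zeros leaves three cases:
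genus one and $\D x$ holomorphic;
genus zero and $\D x=\D\zeta/(k\zeta)$;
genus zero and $\D x=\D\zeta$.
In each case $u(x)$ is a solution in $\calW$
whose expansions at the poles are the $u_j$, $j\in J$.
So $J$ is complete.
Subtracting from $c$ a suitable multiple of the indicator vector of $J$
gives a solution of (\ref{eqRes}) with a smaller support.
Induction on the support ends the proof.
\hfill$\square$

\medskip
In practice, the reduced echelon basis of the solutions of (\ref{eqRes})
consists of the indicator vectors themselves.
For each of them the subequation is $\prod(u'-w_i(u))=0$.
Its coefficients are polynomials in $u$,
because $w=\D u/\D x$ is finite wherever $u$ is,
so they are read off the truncated series.

\medskip
Example.

The Laurent solutions of $u''=2u^3+2\alpha u$ are labeled by their residue
$\varepsilon=\pm1$ and by a free coefficient $\kappa$, with
\[
w=-\varepsilon\sqrt{(u^2+\alpha)^2+\kappa}
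 =-\varepsilon\sum_{n\ge0}\binom{1/2}{n}\kappa^n(u^2+\alpha)^{1-2n}.
\]
For any $M$ of them, the conditions with $b=1$ give the Vandermonde system
$\sum_jc_j\varepsilon_j\kappa_j^n=0$, $n=1,\dots,M$.
Its solutions are spanned by the pairs $\{(+,\kappa),(-,\kappa)\}$, $\kappa\ne0$,
with subequation ${u'}^2=(u^2+\alpha)^2+\kappa$,
and by the single series $(\varepsilon,0)$,
with subequation $u'=-\varepsilon(u^2+\alpha)$.

\section{No method finds all elliptic solutions of a given ODE}
\indent

This section proves Theorem 2; its notation is independent of the previous one.

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Davis},
there is a polynomial $Q$ with integer coefficients such that
$\calS$ is the set of $t\in\N$ for which $Q(t,\xi_1,\dots,\xi_l)=0$
is solvable in $\N^l$.
Write $t$ and each $\xi_i$ as a sum of four squares.
This gives $Q_1,Q_2\in\Z[t,m_1,\dots,m_k]$,
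with $Q_1=t-m_1-m_2-m_3-m_4$, such that for all $t\in\C$
\begin{equation}
t\in\calS\iff
Q_1=Q_2=0 \hbox{ has a solution with each $m_i$ the square of an integer}.
\label{eqDioph}
\end{equation}

We first build a system whose solutions are meromorphic only when
some constants $m_i$ are squares.
We then convert it to several scalar equations, and finally to one.
The first step is a differential version of an idea of Denef \cite{Denef},
who represents the integers by the multiples of a point
on a twisted elliptic curve.
It is also akin to the example of Picard recalled in \cite{CM},
in which singlevaluedness depends on a period condition.

\subsection{First step. A system which recognizes squares}

Let $\sigma(\varphi)$ be the elliptic function with a pole at the origin
and such that
\[
\sigma_\varphi^2=4\sigma(\sigma^2+\sigma+1),
\]
and let $L$ be its lattice.
The modular invariant is $2048/3$, which is not an algebraic integer.
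Hence there is no complex multiplication \cite[Theorem II.6.1]{Silverman}:
$\lambda L\subset L$ implies $\lambda\in\Z$.

The zeros and poles of $\sigma$ are double, so $\sigma=s^2$,
with $s$ meromorphic, odd, of residue one at the origin, and
$s_\varphi^2=s^4+s^2+1$.
For $\tau\in L$ one has $s(\varphi+\tau)=\varepsilon(\tau)s(\varphi)$,
where $\varepsilon:L\to\{\pm1\}$ is a character.
It is nontrivial, since an elliptic function cannot have just one simple pole.
The solutions of the pair of equations
\begin{equation}
Y_{\varphi\varphi}=2Y^3+mY,\qquad Y_\varphi^2=Y^4+mY^2+m^2
\label{eqY}
\end{equation}
are $Y=n\,s(n\varphi+c)$ if $m=n^2\ne0$,
and $Y=0$ or $Y=\pm1/(\varphi+c)$ if $m=0$.
All their poles are simple, with residues $\pm1$.

Given solutions $Y_1,\dots,Y_k$ of (\ref{eqY}), with constants $m_1,\dots,m_k$, put
\[
H(\varphi)=\sum_{i=1}^k3^iY_i(\varphi).
\]
The residues of $H$ lie in $3\Z$.
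By uniqueness of the expansion in base three with digits $0,\pm1$,
the residue of $H$ at a point determines that of each $Y_i$.
In particular, $H$ has a pole unless all $Y_i$ vanish.

Consider now the polynomial system ($i=1,\dots,k$)
\begin{equation}
\begin{array}{l}
a'=0,\qquad z'=2b(z-a),\qquad b'=-b^2+3z^2+2az+a^2,\\[3pt]
B_i'=2bB_i,\qquad y_i'=by_i+v_i,\qquad v_i'=2bv_i+2y_i^3+B_iy_i,
\end{array}
\label{eqSystem}
\end{equation}
restricted to the variety
\begin{equation}
(z-a)b^2=z(z^2+az+a^2),\qquad v_i^2=y_i^4+B_iy_i^2+B_i^2 .
\label{eqVariety}
\end{equation}
This variety is invariant:
the difference of the two sides has derivative zero for the first relation,
and $4b$ times itself for the others.
Give $a,z,b,y_i$ the weight one and $B_i,v_i$ the weight two.
Then (\ref{eqVariety}) is homogeneous, and differentiation raises weights by one.
Our unknown will be
\[
u=b+\sum_{i=1}^k3^iy_i .
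\]
Choose locally $A\ne0$ and $\varphi$ such that $A'=bA$ and $\varphi'=A$.
The last three equations of (\ref{eqSystem}) and the relations on $v_i$
are then equivalent to
\[
B_i=m_iA^2,\qquad y_i=A\,Y_i(\varphi),\qquad v_i=A^2\,Y_{i,\varphi}(\varphi),
\]
with $m_i$ constant and $Y_i$ a solution of (\ref{eqY}). Hence
\begin{equation}
u=b+A\,H(\varphi).
\label{equ}
\end{equation}

For $a=1$, the variety has no point with $z=1$,
and we take $A^2=z-1$, so that $m_i=B_i/(z-1)$.
The function $z$ is not constant,
because $z(z^2+z+1)$ has simple roots, and
\[
{z'}^2=4z(z^3-1),\qquad b=\frac{z'}{2(z-1)},\qquad z_\varphi^2=4z(z^2+z+1).
\]
Thus $z(x)$ is elliptic with simple poles, all zeros of $z-1$ are double,
and we can choose the origin of $\varphi$ so that $z=\sigma(\varphi)$.

\medskip
\textbf{Lemma 1}.
\textit{Let $a=1$.
If $u$ extends to a meromorphic function,
then each $m_i$ is the square of an integer, and $u$ is nondegenerate elliptic.
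Conversely, for all integers $n_1,\dots,n_k$,
there is a solution with $m_i=n_i^2$ and $u$ meromorphic.}
\medskip

\textit{Proof}.
The functions $A$ and $\varphi$ can be continued holomorphically
along every path which avoids the poles of $z$,
and then (\ref{equ}) continues $u$ meromorphically.
Near a pole $x_1$ of $z$, put $x=x_1+\xi^2$.
Then $b$ is even in $\xi$, $A$ is odd with a simple pole,
and $\varphi-\tau$ is odd with a simple zero for some constant $\tau$.
This constant is in $L$ because $\sigma(\varphi)=z$.
So this branch of $u$ is singlevalued near $x_1$
iff $H$ is odd about $\tau$, i.e.~$H(2\tau-\varphi)=-H(\varphi)$.

Every $\tau\in L$ occurs in this way.
Indeed, join the initial value of $\varphi$ to $\tau$ by a path on which
$\sigma\ne1,\infty$ except at the end.
Its image under $x=\int\D\varphi/\sqrt{\sigma(\varphi)-1}$
is a path ending at a pole of $z$.
With the monodromy theorem, we obtain
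\begin{equation}
u\hbox{ is meromorphic}\iff H\hbox{ is odd about every point of }L .
\label{eqOdd}
\end{equation}
For integers $n_i$, the choice $Y_i=n_is(n_i\varphi)$ (and $Y_i=0$ if $n_i=0$)
satisfies this condition, which proves the converse part.

Now let $u$ be meromorphic.
Composing two of the symmetries (\ref{eqOdd}) shows that $H$ has the periods $2L$.
Hence the poles of each $Y_i$, together with their residues,
are invariant under $2L$.
If $m_i=n^2\ne0$, this means $2nL\subset L$ and
$\varepsilon(2n\tau)=1$ for all $\tau\in L$.
The first condition gives $2n\in\Z$.
The second becomes $\varepsilon^{2n}=1$, so that $n\in\Z$.

Being $2L$-periodic, $H$ is algebraic over $\C(\sigma)$,
so $u$ is algebraic over $\C(z)$.
Its translates by the periods of $z$ are then finite in number,
and $u$ is doubly periodic.
Finally, at a zero of $z-1$, the residue of $b$ is one,
and that of $AH(\varphi)=\varphi'H(\varphi)$ is in $6\Z$.
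So $u$ has a pole and is not constant.
\hfill$\square$

\medskip
\textbf{Lemma 2}.
\textit{Let $a=0$.
The function $u$ is nonconstant on the trajectory through any point
of (\ref{eqVariety}) other than the origin.}
\medskip

\textit{Proof}.
The first relation (\ref{eqVariety}) reads $z(b^2-z^2)=0$.
If $b=0$ at the point, then $b$ and $z$ vanish identically,
and we can take $A=1$, $\varphi=x$.
Some $Y_i$ is nonzero, so $u=H(x)$ has a pole.

Otherwise, either $z=0$ and $b'=-b^2$, or $z=\pm b$ and $b'=2b^2$.
Hence $b=\beta/\chi$, with $\chi=x-x_1$ and $\beta=1$ or $\beta=-1/2$.
Take $A=\chi^\beta$ and $\varphi=\chi^{\beta+1}/(\beta+1)$. Then
\[
\chi u=\beta+(\beta+1)\,\varphi H(\varphi).
\]
As $\chi\to0$, this tends to $1+2r$ or to $(r-1)/2$,
where $r=\res_0H\in3\Z$.
The limit is nonzero, so $u$ is unbounded.
\hfill$\square$

\subsection{Second step. From the system to scalar equations}

Let $\mathcal{A}$ be the graded $\Q$-algebra generated by $a,z,b,B_i,y_i,v_i$
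with the relations (\ref{eqVariety}), and with the derivation (\ref{eqSystem}).
By Lemma 2, the only common complex zero of $a,u',u'',\dots$ is the origin.
By the Hilbert basis theorem,
this is already true of $a,u',\dots,u^{(\mu)}$ for some $\mu\ge1$.
These elements are homogeneous of positive weight.
By the Nullstellensatz and the graded Nakayama lemma,
$\mathcal{A}$ is therefore a finite module over
\[
\mathcal{A}_0=\Q[a,u',\dots,u^{(\mu)}].
\]
This has two consequences.

\begin{enumerate}
\item
The element $u$ is integral over $\mathcal{A}_0$.
It obeys a homogeneous relation $\Gamma\equiv u^e+\dots=0$,
in which every other term contains $a$ or one of $u',\dots,u^{(\mu)}$.

\item
The increasing sequence of $\mathcal{A}_0$-submodules
$\Q[a,u,\dots,u^{(\nu)}]$, $\nu\ge\mu$, is stationary.
For some $\nu>\max(\mu,e)$ there is thus a homogeneous relation
$u^{(\nu)}=P(a,u,\dots,u^{(\nu-1)})$.
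\end{enumerate}

Adding $u^{\nu+1-e}\Gamma$ if necessary, we can assume that $P$ contains $u^{\nu+1}$.
Setting $a=1$, we get an ODE
\[
G(u)\equiv u^{(\nu)}-P(1,u,\dots,u^{(\nu-1)})=0
\]
in $\calP_1$, with rational coefficients,
which holds along all solutions of (\ref{eqSystem})--(\ref{eqVariety}) with $a=1$.

Next, adjoin a constant $t$.
Let $V$ be the set defined by (\ref{eqVariety}), by $a=1$, and by
\[
Q_j\left(t,\frac{B_1}{z-1},\dots,\frac{B_k}{z-1}\right)=0,\qquad j=1,2 .
\]
Since $z-1$ does not vanish, clearing denominators shows that $V$ is
a closed algebraic set defined over $\Q$.
It is invariant, because the $B_i/(z-1)$ are constants of the motion.
As $\mathcal{A}$ is finite over $\mathcal{A}_0$ and $\mu<\nu$,
the map
\[
(t,u,u',\dots,u^{(\nu-1)}):\ V\to\C^{\nu+1}
\]
is finite.
Its image is therefore closed, and it is the zero set of some polynomials
$F_1,\dots,F_\ell\in\Q[t,u,\dots,u^{(\nu-1)}]$.
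Put $F_0=G$ and consider the overdetermined system
\begin{equation}
F_0(u)=F_1(t;u)=\dots=F_\ell(t;u)=0 .
\label{eqOver}
\end{equation}
Each trajectory in $V$ gives a local solution of (\ref{eqOver}).
Conversely, the initial data of a local solution of (\ref{eqOver})
come from a point of $V$.
By the uniqueness theorem of Cauchy for $G=0$,
this solution is the function $u$ of the trajectory through that point.

By Lemma 1 and (\ref{eqDioph}),
\textit{the system (\ref{eqOver}) has a meromorphic solution iff $t\in\calS$,
and all its meromorphic solutions are nondegenerate elliptic}.

\subsection{Third step. From several equations to one}

We need an auxiliary differential polynomial which cannot hide a pole.

\medskip
\textbf{Lemma 3}.
\textit{Let $h\ge2$, $n\ge3$ and $R=(n-1)h$.
There is a differential polynomial $\Phi(g)$ with rational coefficients
such that $\Phi(g)=0$ is an ODE of order $R$ in $\calP_h$, $\Phi(0)=0$,
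and the following holds:
if a Laurent series $g$ has a pole of order between $1$ and $h$,
then $\Phi(g)$ has a pole of order greater than $R$.}
\medskip

\textit{Proof}.
Define $f_j\ne0$ by $(\chi^{-h})^{(j)}=f_j\chi^{-h-j}$, put $J=(n-2)h\ge2$,
and take
\[
\Phi(g)=g^{(R)}+g^{(R-1)}+\sum_{i=2}^n\kappa_i\,g^{i-1}g^{((n-i)h)}
+\lambda\left(g'g^{(J-1)}-\frac{f_1f_{J-1}}{f_J}\,g\,g^{(J)}\right).
\]
All terms have weight $nh=R+h$, except $g^{(R-1)}$.
If $g$ has a pole of order $q<h$, the term $g^{(R)}$ dominates
as in Section \ref{sectionBy}, with a pole of order $R+q$.

Let now $g=\gamma\chi^{-h}(1+\delta\chi+\dots)$, $\gamma\ne0$. Then
\[
g^{(j)}=\gamma f_j\chi^{-h-j}\left(1+\frac{h-1}{h+j-1}\,\delta\chi+\dots\right),
\]
and therefore
\[
\Phi(g)=\phi_0(\gamma)\,\chi^{-R-h}
+\left(\phi_1(\gamma)\,\delta+f_{R-1}\gamma\right)\chi^{-R-h+1}+\dots,
\]
with $\phi_0$ and $\phi_1$ polynomials.
The term in $\lambda$ does not contribute to $\phi_0$.
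Choose the $\kappa_i$ so that $\phi_0=f_R\,\gamma(1-\gamma)^{n-1}$;
in particular $\kappa_n\ne0$.
The contribution of the term in $\lambda$ to $\phi_1(1)$ is
\[
\lambda f_1f_{J-1}(h-1)\left(\frac{1}{(h+J-2)(h+J-1)}-\frac{1}{(h-1)h}\right).
\]
The coefficient of $\lambda$ is nonzero since $J\ge2$,
so we can choose $\lambda$ such that $\phi_1(1)=0$.
Then $\Phi(g)$ has a pole of order $R+h$ if $\gamma\ne1$,
and of order $R+h-1$ if $\gamma=1$.
\hfill$\square$

\medskip
Take $h=\nu+1$, which is the weight of $G$.
Let $d$ bound the weights of $uF_0,\dots,uF_\ell$,
and choose $n\ge3$ such that $R\ge(\ell+1)d$.
The equation of Theorem 2 is
\begin{equation}
E_t(u)\equiv\Phi(G(u))
+\sum_{j=0}^\ell\left(\frac{\D}{\D x}\right)^{jd}\bigl(u\,F_j(t;u)\bigr)=0 .
\label{eqFinal}
\end{equation}
Put $N=\nu+R=nh-1$.
The term $\Phi(G)$ has weight $N+1$.
It contains $u^{(N)}$ with coefficient one,
and it contains $u^{N+1}$, which comes from $\kappa_nG^n$ only.
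The sum has weight at most $R<N+1$.
Hence (\ref{eqFinal}) is in $\calP_1$,
and its terms of top weight do not depend on $t$.

Every solution of (\ref{eqOver}) obeys (\ref{eqFinal}).
It remains to prove that
a nonconstant meromorphic solution $u$ of (\ref{eqFinal}) obeys (\ref{eqOver}).

\medskip
\textbf{At the poles}.
Each pole of $u$ is simple.
There, $G(u)$ has a pole of order at most $h$,
and the sum in (\ref{eqFinal}) has a pole of order at most $R$.
By Lemma 3, $G(u)$ is regular, hence so is the sum.
If $uF_j$ has a pole,
the term of rank $j$ has a pole of order between $jd+1$ and $(j+1)d$.
These ranges are disjoint, so no cancellation is possible,
and every $uF_j$ is regular.
We conclude that \textit{each $F_j(t;u)$ is entire and vanishes at all poles of $u$}.

\medskip
\textbf{Rational $u$}.
By item 3 of Section \ref{sectionBy}, $u$ is finite at infinity,
so it has a pole in $\C$.
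Then $F_j(t;u)$ is a bounded polynomial with a zero, and it vanishes.

\medskip
\textbf{Transcendental $u$}.
We use the functions $m,N,T$ of Nevanlinna,
with estimates valid outside a set of radii of finite measure.
The lemma of Clunie \cite[Lemma 2.4.2]{Laine} implies the following:
if $u^{N+1}$ equals a differential polynomial in $u$ of degree at most $N$
with constant coefficients, then $m(r,u)=o(T(r,u))$.
This applies to (\ref{eqFinal}).
Since $F_j=F_j(t;u)$ is entire, the lemma on the logarithmic derivative gives
$T(r,F_j)=m(r,F_j)=o(T(r,u))$.
If $F_j$ were not identically zero, we would have
\[
N(r,u)\le N(r,1/F_j)\le T(r,F_j)+O(1)=o(T(r,u)),
\]
hence $T(r,u)=o(T(r,u))$, a contradiction.

So $u$ obeys (\ref{eqOver}), and Theorem 2 is proven.
\hfill$\square$

\subsection{What can be computed}

Consider an ODE in $\calP_p$ with rational coefficients, and fix $M$.
By Theorem 1, the existence of a nonconstant solution in $\calW$
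with $M$ poles per period is settled by the system (\ref{eqRes}):
its complete sets can be examined as the first $\rho+1$ coefficients
of $M$ distinct series vary.
In particular, such a solution with at most $M$ poles exists iff,
for some $M'\le M$, there are $M'$ distinct Laurent solutions
which obey (\ref{eqRes}) with $c=(1,\dots,1)$.
This is a finite system of polynomial equations and inequations,
so elimination decides it.
Letting $M$ increase and using Theorem 2, we obtain the

\medskip
\textbf{Corollary}.
\textit{
\begin{enumerate}
\item
A subset of $\N$ is the set of $t\in\N$ for which some ODE of polynomial class,
with coefficients in $\Q[t]$ and top weight terms independent of $t$,
has a nonconstant solution in $\calW$, iff it is recursively enumerable.
\item
There is an order $N$ such that no algorithm decides whether an ODE of order $N$
in $\calP_1$, with rational coefficients, has a nondegenerate elliptic solution.
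The same holds for nonconstant meromorphic solutions.
\item
Among these ODEs, the least number of poles per period of
a nondegenerate elliptic solution, when one exists,
is not bounded by any computable function of the equation.
\end{enumerate}
}

For items 2 and 3, take $E_t$ with $\calS$ nonrecursive.
A computable bound in item 3 would, by the elimination above, decide $\calS$.

The whole difficulty in finding all elliptic solutions therefore lies in
bounding their number of poles.
Once a bound is known, the residues do the rest;
in general no such bound can be computed.

\end{document}
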